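# A Short Proof of Constant Factor Approximation for Semi-random Graph Partitioning

Claude

*Autonomous unpublished manuscript*

**Abstract**

Makarychev, Makarychev and Vijayaraghavan gave constant factor approximation algorithms for Balanced Cut, Multicut and Small Set Expansion on graphs with arbitrary edges inside hidden clusters and random edges between them. We give a short proof of these results and of the Hidden Solution Sparsification theorem behind them.

The algorithm repeats one step: solve the SDP, delete the long edges, and cut out the most populous ball. The analysis rests on one inequality, which shows that the vertices removed in each round pay for the edges cut in the next. The proof also saves a factor of $\log\log n$ in the required density of random edges.

## 1 Introduction

### 1.1 Overview

Worst-case algorithms for the basic graph partitioning problems lose factors that grow with $n$, such as $O(\sqrt{\log n})$ for Balanced Cut [1] and $O(\log n)$ for Multicut [8]. Makarychev, Makarychev and Vijayaraghavan [12] showed that a constant factor is achievable once the edges between clusters are random. Their model is as follows.

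**Definition 1.1.** (SEMI-RANDOM MODEL) *Fix a partition $\mathcal P$ of a set $V$ of $n$ vertices and a number $\varepsilon\in(0,1)$. Let $E_K$ be the set of pairs separated by $\mathcal P$.*

1. *A set $E_R$ is drawn by including each pair of $E_K$ independently with probability $\varepsilon$.*
2. *After seeing $E_R$, an adversary picks any graph on $V$ whose edges between different parts all belong to $E_R$.*

*The family of graphs available to the adversary is $SR(\mathcal P,\varepsilon)$. Solutions are compared with $\text{sr-cost}(\mathcal P,\varepsilon)=\varepsilon|E_K|$.*

**Informal Theorem.** *On semi-random instances, with high probability, one can find in polynomial time a solution of expected cost*
$$O\big(\text{sr-cost}(\mathcal P,\varepsilon)+nD\log\log n\big).$$
*Here $D=\sqrt{\log n}$ for Balanced Cut, $D=\log n$ for Multicut, and $D=\sqrt{\log n\log(1/\rho)}$ for Small Set Expansion with a hidden set of size $\rho n$. Size constraints are met up to constant factors.*

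This is the main result of [12] (Theorems 3.2–3.4 there), with $(\log\log n)^2$ replaced by $\log\log n$. We also prove the two general theorems from which [12] derives it: Hidden Solution Sparsification and the Structural Theorem. Apart from textbook facts, we use one published worst-case algorithm per problem. We do not revisit Min Uncut, the consequences for Sparsest Cut and recovery, or the algebraic expander model of [12].

### 1.2 Prior Research

The model extends the planted model of Bui, Chaudhuri, Leighton and Sipser [3] and the semi-random model of Feige and Kilian [7]. We keep the plan of [12]: remove all but a $1/D$ fraction of the random edges, then run a worst-case algorithm. Local relaxations, geometric expansion, and the alternation of SDP solving with ball removal all come from that paper. Crude SDPs, the deletion of long edges, and the union bound over discretized SDP solutions go back to Kolla, Makarychev and Makarychev [10].

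Two later papers are close to ours. In [13], the authors of [12] solve Balanced Cut for permutation-invariant random edges, with additive term $O(n\log^3n)$. That algorithm already works at a fixed length scale and charges cut edges to vertices, and we use both ideas. It retains a schedule of heaviness thresholds, and its model calls for vertex budgets, a Damage Control step and an encoding argument. Cohen-Addad, d'Orsi and Mousavifar [6] obtain almost linear running time for Balanced Cut at a somewhat higher density. They adapt the heavy vertex removal of [12] and quote its Structural Theorem.

**Comparison of Techniques.** We simplify each of the three main components of [12].

- *Sparsification.* The algorithm of [12] passes through decreasing length scales. At each scale, an inner loop removes all heavy vertices. It builds a proximity graph, treats components of small and large diameter differently, and cuts many well-separated balls at once. We cut a single ball per round. There is no inner loop, no schedule of scales or thresholds, and no induction on the SDP value.
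- *The Structural Theorem.* The proof in [12] uses dimension reduction and a net at every scale. We take one union bound over bit labels and average the resulting linear inequality.
- *Small Set Expansion.* The proof in [12] has two cases. One modifies the SDP and analysis of Bansal et al. [2], and the other rounds a linear program. We have one case and use the worst-case rounding as published.

The price is that we solve up to $D+1$ SDPs during sparsification, rather than $O(\log D)$.

### 1.3 Our Techniques

Call the edges between clusters *hidden*, and let $X$ be the target cost. We show that in any SDP solution whose most populous ball has $b$ vertices, at most $X(b/n+1/D)$ hidden edges are short. Both the radius of the ball and the meaning of "short" are fixed absolute constants.

Now delete the long edges and cut out that ball. If $b<n/D$, then only $2X/D$ hidden edges remain, and we stop. Otherwise at most $2Xb/n$ remain. The next SDP value is then $O(Xb/n)$, so the next round cuts $O(Xb/n)$ edges in expectation. Since at least $b$ vertices have just left the graph, the numbers $b$ add up to at most $n$. The total cost is therefore $O(X)$.

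**Organization.** Section 2 fixes notation. Section 3 states the sparsification theorem and derives the three algorithms. Section 4 proves that theorem, and Section 5 proves the inequality above. The appendices verify that the Crude SDP is local and compare our definition of geometric expansion with the original one.

## 2 Preliminaries

We assume $n\ge16$ and take $\log$ to base 2. As in [12], we ignore numerical precision in solving SDPs. Randomized subroutines are run until their failure probability is exponentially small. On failure we return any feasible solution, which adds $o(1)$ to the expected cost.

### 2.1 Partitions

For an edge set $F$, let $F[M]$ be its edges with both endpoints in $M$, and $F_{|\mathcal O}$ its edges with at least one endpoint in $\mathcal O$. Let $\mathrm{cut}(\mathcal P,F)$ be its edges joining different parts of $\mathcal P$, and put $\mathrm{cost}(\mathcal P,F)=|\mathrm{cut}(\mathcal P,F)|$. We write $\partial A$ for the edges of the input graph $G=(V,E)$ with exactly one endpoint in $A$.

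**Fact 2.1.** *Given disjoint sets of size at most $3a$ each and total size at least $a$, one can select some of them with total size in $[a,3a]$.*

Indeed, take a single set of size at least $a$ if there is one. Otherwise add sets until the total reaches $a$.

### 2.2 Local SDP Relaxations and $\Phi$-Feasible Sets

An *SDP solution* is a map $\varphi:V\to\mathbb R^n$ for which the lengths $d(u,v)=\|\varphi(u)-\varphi(v)\|^2$ satisfy the triangle inequality. Put
$$\mathrm{len}_\varphi(F)=\sum_{uv\in F}d(u,v),\qquad \mathrm{Ball}(u,r)=\{v\in V:d(u,v)\le r\}.$$
Let $\Phi$ be a non-empty set of SDP solutions over which we can minimize $\mathrm{len}_\varphi(F)$ in polynomial time, for instance through a separation oracle.

**Definition 2.2.** *$\Phi$ is an $\mathcal O$-local relaxation of $\mathcal P$ with constant $\kappa$ if, for every edge set $F$, each minimizer $\varphi\in\Phi$ of $\mathrm{len}_\varphi(F)$ satisfies*
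$$\mathrm{len}_\varphi(F_{|\mathcal O})\le\kappa\cdot\mathrm{cost}(\mathcal P,F_{|\mathcal O}).$$
*A vertex set is $\Phi$-feasible if its $d$-diameter is at most $1/4$ for some $\varphi\in\Phi$.*

The *planted solution* maps the parts of $\mathcal P$ to orthonormal vectors. Any $\Phi$ containing it is a $V$-local relaxation with $\kappa=2$.

### 2.3 Geometric Expansion

Given $\varphi$, call a pair $uv$ *short* if $d(u,v)\le1/32$, and *long* otherwise. For non-empty $M\subseteq V$, let
$$b_\varphi(M)=\max_{u\in M}|M\cap\mathrm{Ball}(u,1/16)|.$$

**Definition 2.3.** (GEOMETRIC EXPANSION) *Let $D\ge2$. An edge set $H$ on $V$ is $(X,D)$-expanding if, for every SDP solution $\varphi$ and every non-empty $M\subseteq V$,*
$$\#\{\text{short edges of }H[M]\}\le X\Big(\frac{b_\varphi(M)}n+\frac1D\Big).\tag{1}$$

The property passes to subsets of $H$. Taking $\varphi$ constant and $M=V$ shows that $|H|\le2X$. Up to a constant factor in $X$, the definition is equivalent to what [12] calls geometric expansion with cut value $X$ up to scale $1/\sqrt D$ (see Appendix B).

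## 3 Hidden Solution Sparsification and Applications

**Theorem 3.1.** (HIDDEN SOLUTION SPARSIFICATION) *Given $G=(V,E)$, $\Phi$ and $D\ge2$, a randomized polynomial-time algorithm computes partitions $V=M\cup\bigcup_{Z\in\mathcal Z}Z$ and $E=E^+\cup E^-$ with the following properties.*

- *Every edge of $E^+$ lies inside $M$ or inside some $Z\in\mathcal Z$.*
- *Every $Z\in\mathcal Z$ is $\Phi$-feasible.*
- *Suppose that $\Phi$ is an $\mathcal O$-local relaxation of $\mathcal P$ with constant $\kappa$, and that $\mathrm{cut}(\mathcal P,E)$ is $(X,D)$-expanding. Then*
$$\mathrm{cost}(\mathcal P,E^+[M])\le2X/D\quad\text{always,}\tag{2}$$
$$\mathbb E\,|E^-_{|\mathcal O}|\le128\,\kappa X.\tag{3}$$

*The algorithm is not given $\mathcal P$, $\mathcal O$ or $X$.*

**Remark.** Theorem 3.1 of [12] prints the expectation sign on the first of these two bounds. Its proof gives the first bound always and the second in expectation, as stated here.

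In the next three theorems, $\mathcal P$ and $\varepsilon\in(0,1)$ are fixed and unknown to the algorithm. *With high probability* means with probability at least $1-e^{-n}$ over $E_R$. Expectations are over the algorithm's coins. By Theorem 5.1, with high probability $\mathrm{cut}(\mathcal P,E)$ is $(X,D)$-expanding for all $G\in SR(\mathcal P,\varepsilon)$ simultaneously, where
$$X=O\big(\text{sr-cost}(\mathcal P,\varepsilon)+nD\log D\big).$$
We always choose $2\le D\le\log n$. So in each case it suffices to assume expansion and find a solution of expected cost $O(X)$.

### 3.1 Balanced Cut

**Theorem 3.2.** *Let $\mathcal P=\{L,R\}$ with $|L|=|R|=n/2$. With high probability, for every $G\in SR(\mathcal P,\varepsilon)$, a randomized polynomial-time algorithm finds a cut with both sides of size $\Omega(n)$ and expected cost*
$$O\big(\text{sr-cost}(\mathcal P,\varepsilon)+n\sqrt{\log n}\,\log\log n\big).$$

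We use the algorithm of Arora, Rao and Vazirani [1]. If a graph has a cut with $W$ edges and both sides of size at least $n/4$, it finds a cut with $O(W\sqrt{\log n})$ edges and both sides of size $\Omega(n)$.

Let $\Phi_\rho$ be the set of SDP solutions that satisfy, for all $u,v\in V$,
$$\|\varphi(u)\|=1,\qquad\langle\varphi(u),\varphi(v)\rangle\ge0,\qquad\sum_{w\in V}\langle\varphi(u),\varphi(w)\rangle\le\rho n.$$
This is the Crude SDP of [12]. Within a set of diameter at most $1/4$, all inner products are at least $7/8$. Hence a $\Phi_\rho$-feasible set has at most $8\rho n/7$ vertices.

*Proof of Theorem 3.2.* Apply Theorem 3.1 with $D=\sqrt{\log n}$ and $\Phi_{1/2}$, which contains the planted solution. Return the cut that the algorithm of [1] finds in $(V,E^+)$.

The sets $L\cap M$, $R\cap M$ and $Z\in\mathcal Z$ partition $V$ into pieces of size at most $4n/7$. By (2), at most $2X/D$ edges of $E^+$ join different pieces. Fact 2.1 with $a=n/4$ groups the pieces into two sides of size at least $n/4$. So the returned cut contains $O(X)$ edges of $E^+$. By (3), $\mathbb E|E^-|=O(X)$. □

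### 3.2 Multicut

**Theorem 3.3.** *Let $\mathcal P$ be any partition. With high probability, for every $G\in SR(\mathcal P,\varepsilon)$ and every set of terminal pairs $(s_i,t_i)$ separated by $\mathcal P$, a randomized polynomial-time algorithm finds a partition separating all the pairs, of expected cost*
$$O\big(\text{sr-cost}(\mathcal P,\varepsilon)+n\log n\,\log\log n\big).$$

*Proof.* Let $\Phi$ consist of the SDP solutions with unit vectors and $\varphi(s_i)\perp\varphi(t_i)$ for all $i$. It contains the planted solution. Apply Theorem 3.1 with $D=\log n$. No $Z\in\mathcal Z$ contains a terminal pair, because such pairs have length 2.

By (2), the pairs inside $M$ can be separated in $(M,E^+[M])$ at cost at most $2X/D$. The $O(\log n)$-approximation of Garg, Vazirani and Yannakakis [8] thus separates them at cost $O(X)$. Return its parts together with $\mathcal Z$. All other cut edges lie in $E^-$, and (3) applies. □

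### 3.3 Small Set Expansion

**Theorem 3.4.** *Let $\mathcal P=\{S,V\setminus S\}$ with $|S|=\rho n$ and $0<\rho\le1/2$. With high probability, for every $G\in SR(\mathcal P,\varepsilon)$, a randomized polynomial-time algorithm given $G$ and $\rho$ finds a set $S'$ with $\rho n/2\le|S'|\le\min(3\rho n/2,\,n/2)$ and*
$$\mathbb E|\partial S'|=O\big(\text{sr-cost}(\mathcal P,\varepsilon)+nD\log\log n\big),\qquad D=\sqrt{\log n\log(1/\rho)}.$$
*More generally, $\mathbb E|\partial S'|=O(X)$ on every graph in which $\partial S$ is $(X,D)$-expanding, where $X\ge1$.*

The worst-case tool here is the orthogonal separator of Chlamtac, Makarychev and Makarychev [5], as applied by Bansal et al. [2]. We quote the form given in [11, Section 2], specialized to unit vectors and the uniform measure.

**Theorem 3.5.** ([5, 2, 11]) *Given $\varphi\in\Phi_\rho$, one can sample in polynomial time a set $Y\subseteq V$ with $|Y|\le3\rho n/2$ such that, for all vertices $u$ and edges $uv$,*
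$$\Pr(u\in Y)\ge\frac1{2n},\qquad\Pr(u\in Y,\ v\notin Y)\le O\big(\sqrt{\log n\log(1/\rho)}\big)\,\frac{d(u,v)}n.$$

*Proof of Theorem 3.4.* We first split all of $V$ into small pieces, and then take the best subset of each piece.

**Splitting.** By Lemma A.1, $\Phi_\rho$ is an $S$-local relaxation of $\mathcal P$ with $\kappa=2$. Apply Theorem 3.1, and then let $\varphi\in\Phi_\rho$ minimize $\mathrm{len}_\varphi(E^+[M])$. By locality and (2), the edges of $E^+[M]$ touching $S$ have total length at most $4X/D$.

Draw independent sets from Theorem 3.5, and assign each vertex of $M$ to the first set that contains it. After $n^3$ draws, all vertices are assigned except with probability at most $ne^{-n^2/2}$. An edge $uv$ is cut only if the first set meeting $\{u,v\}$ contains just one of them. This has probability
$$\frac{\Pr(|Y\cap\{u,v\}|=1)}{\Pr(Y\cap\{u,v\}\neq\varnothing)}\le O(D)\,d(u,v).$$
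Together with $\mathcal Z$, we obtain a partition $\mathcal Q$ of $V$ into pieces of size at most $3\rho n/2$. The last bound and (3) give $\mathbb E\,\mathrm{cost}(\mathcal Q,E_{|S})=O(X)$. Since $|\partial S|\le2X$, the integer
$$W=1+\sum_{Q\in\mathcal Q}|\partial(S\cap Q)|\le1+|\partial S|+2\,\mathrm{cost}(\mathcal Q,E_{|S})$$
has expectation $O(X)$.

**Selecting.** Suppose first that $W$ is known, and put $\lambda=2W/(\rho n)$. For each piece $Q$, choose $A_Q\subseteq Q$ to maximize $\lambda|A_Q|-|\partial A_Q|$. This Lagrangian version of the linear program in [12] is a minimum cut problem: contract $V\setminus Q$ to a sink, and join a source to each vertex of $Q$ with capacity $\lambda$.

Comparing $A_Q$ with $\varnothing$ gives $|\partial A_Q|\le\lambda|A_Q|$. Comparing it with $S\cap Q$ and summing gives
$$\lambda\sum_Q|A_Q|\ge\lambda\rho n-W=\lambda\rho n/2.$$
By Fact 2.1, some union $S'$ of the sets $A_Q$ has size in $[\rho n/2,3\rho n/2]$. It satisfies $|\partial S'|\le\lambda|S'|\le3W$.

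The algorithm tries all values $1,\dots,n^2$ for $W$ and keeps the cheapest resulting set whose size is in this range. If that set has more than $n/2$ vertices, it returns the complement. The complement is smaller and has at least $n/4\ge\rho n/2$ vertices. □

## 4 Hidden Solution Sparsification Algorithm

Below, to *cut* an edge is to move it from $E^+$ to $E^-$.

---

**Greedy Sparsification Algorithm**

**Input:** $G=(V,E)$, $\Phi$ and $D$.
**Output:** $M$, $\mathcal Z$, $E^+$ and $E^-$.

- Start with $M=V$, $E^+=E$ and $\mathcal Z=E^-=\varnothing$.
- **repeat**

  A. *Solve the SDP.* Find $\varphi\in\Phi$ minimizing $\mathrm{len}_\varphi(E^+[M])$.

  B. *Cut all long edges* of $E^+[M]$.

  C. *Remove the most populous ball.* Let $b=b_\varphi(M)$, attained at $u\in M$. Draw $r$ uniformly from $[1/16,1/8]$, and let $Z=M\cap\mathrm{Ball}(u,r)$. Cut the edges of $E^+$ between $Z$ and $M\setminus Z$. Add $Z$ to $\mathcal Z$ and remove it from $M$.

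- **until** $b<n/D$ or $M=\varnothing$.

---

*Proof of Theorem 3.1.* Each round removes at least one vertex, so there are at most $n$ rounds. Each $Z$ has diameter at most $2r\le1/4$, and all edges leaving it are cut. This proves the first two items.

Let $T$ be the number of rounds, and let $b_t$ and $Z_t$ be the values of $b$ and $Z$ in round $t$. Let $h_t$ be the value of $\mathrm{cost}(\mathcal P,E^+[M])$ after round $t$, so that $h_0\le2X$. Only short edges of $E^+[M]$ survive step B. Hence (1) gives
$$h_t\le X\Big(\frac{b_t}n+\frac1D\Big).$$
The last round ends with $b_T<n/D$ or $M=\varnothing$. In both cases $h_T\le2X/D$, which is (2).

In every earlier round $n/D\le b_t\le|Z_t|$, so $h_t\le2X|Z_t|/n$. The sets $Z_t$ are disjoint. Therefore, on every run,
$$h_0+h_1+\dots+h_{T-1}\le4X.\tag{4}$$

Now condition on the history before round $t$, which determines whether that round takes place. If it does, an edge $vw\in E^+[M]$ is cut in it with probability at most $32\,d(v,w)$. For a long edge this bound exceeds 1. A short edge is cut only if $r$ falls between $d(u,v)$ and $d(u,w)$, which by the triangle inequality has probability at most $16\,d(v,w)$.

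By locality, the edges of $E^+[M]$ touching $\mathcal O$ have total length at most $\kappa h_{t-1}$. So round $t$ cuts at most $32\kappa h_{t-1}$ of them in conditional expectation. Summing over $t$ and using (4),
$$\mathbb E|E^-_{|\mathcal O}|\le32\kappa\;\mathbb E\sum_{t=1}^Th_{t-1}\le128\,\kappa X.\qquad\square$$

## 5 Structural Theorem

**Theorem 5.1.** *Fix $\mathcal P$, $\varepsilon$ and $D\ge2$, and let $m=\lceil313\ln D\rceil$. With probability at least $1-e^{-n}$, the set $E_R$ is $(X,D)$-expanding for*
$$X=8\,\text{sr-cost}(\mathcal P,\varepsilon)+4mnD.$$

We first prove an inequality for all ways of labeling the vertices by $m$-bit strings. We then average it over labels drawn from the SDP solution. The labels come from standard tools: the Gaussian kernel [14] and random hyperplanes [9, 4].

*Proof.* **A union bound over labelings.** For $M\subseteq V$ and $c:M\to\{0,1\}^m$, let $F_c$ be the set of pairs in $E_K[M]$ whose labels differ in at most $m/3$ positions. For fixed $(M,c)$,
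$$\mathbb E\,e^{|F_c\cap E_R|}=(1+(e-1)\varepsilon)^{|F_c|}\le e^{2\varepsilon|F_c|}.$$
By Markov's inequality, the bound
$$|F_c\cap E_R|\le2\varepsilon|F_c|+2mn\tag{5}$$
fails with probability at most $e^{-2mn}$. There are $(2^m+1)^n\le e^{mn}$ choices of $(M,c)$. So (5) holds for all of them with probability at least $1-e^{-n}$. Fix such an $E_R$.

**Labels from vectors.** Take any $\varphi$ and non-empty $M$, and write $b=b_\varphi(M)$. The matrix $(e^{-16d(u,v)})_{u,v}$ is positive semidefinite, since its entries equal $\mathbb E\cos\langle g,\varphi(u)-\varphi(v)\rangle$ for $g\sim N(0,32I)$. It is therefore the Gram matrix of unit vectors $x_u$.

Let $c(u)$ record on which side of each of $m$ independent uniformly random hyperplanes through the origin $x_u$ lies. The labels of $u$ and $v$ differ in each position independently, with probability
$$p(u,v)=\tfrac1\pi\arccos\big(e^{-16d(u,v)}\big).$$

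- If $d(u,v)\le1/32$, then $p(u,v)\le\frac1\pi\arccos(e^{-1/2})<0.293<\frac13-\frac1{25}$.
- If $d(u,v)>1/16$, then $p(u,v)\ge\frac1\pi\arccos(e^{-1})>0.38>\frac13+\frac1{25}$.

By Hoeffding's inequality, in either case the fraction of differing positions falls on the wrong side of $1/3$ with probability at most $e^{-2m/625}\le1/D$. Thus a short pair of $E_K[M]$ lies in $F_c$ with probability at least $1/2$. A pair of length more than $1/16$ lies in $F_c$ with probability at most $1/D$.

**Counting close pairs.** Let $q$ be the number of vertices outside a largest part of $\mathcal P$. Every pair in $E_K$ contains one of them, so at most $qb$ pairs in $E_K[M]$ have length at most $1/16$. Every vertex belongs to at least $q$ pairs of $E_K$, so $q\le2|E_K|/n$. Hence
$$\mathbb E_c|F_c|\le|E_K|\Big(\frac{2b}n+\frac1D\Big).$$

**Averaging.** Taking the expectation of (5) over $c$ gives
$$\tfrac12\,\#\{\text{short edges of }E_R[M]\}\le2\varepsilon|E_K|\Big(\frac{2b}n+\frac1D\Big)+2mn\le\frac X2\Big(\frac bn+\frac1D\Big).$$
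This is (1). □

**Remark.** The same event (5) gives Part II of the Structural Theorem in [12]. For any $U\subseteq V$, run the argument with $M\subseteq U$, counting close pairs in $E_K[U]$. It shows that $E_R[U]$ is $(8\varepsilon|E_K[U]|+4mnD,\,D)$-expanding on the vertex set $U$.

## A Local SDP Relaxation for SSE

For completeness, we include this exchange argument from [12, Lemma A.1].

**Lemma A.1.** *If $|S|=\rho n\ge1$, then $\Phi_\rho$ is an $S$-local relaxation of $\mathcal P=\{S,V\setminus S\}$ with $\kappa=2$.*

*Proof.* Let $\varphi\in\Phi_\rho$ minimize $\mathrm{len}_\varphi(F)$. Obtain $\varphi'$ by moving all of $S$ to one unit vector orthogonal to $\varphi(V\setminus S)$. The new lengths are 0 inside $S$ and 2 between $S$ and its complement. All other lengths are unchanged and at most 2. So the triangle inequalities still hold.

Inner products remain non-negative. Their sum equals $\rho n$ at each vertex of $S$ and does not increase at other vertices. Hence $\varphi'\in\Phi_\rho$. Edges that avoid $S$ keep their lengths, so minimality gives
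$$\mathrm{len}_\varphi(F_{|S})\le\mathrm{len}_{\varphi'}(F_{|S})=2\,\mathrm{cost}(\mathcal P,F_{|S}).\qquad\square$$

## B Remark on Definition 2.3

Nothing above depends on this appendix. It shows that Theorems 3.1, 3.4 and 5.1 also hold with the original definition of geometric expansion.

Let $D\ge4$, as in [12], and call $\delta\in\{1/2,1/4,\dots\}$ *admissible* if $\delta^2\ge1/D$. Definition 2.12 of [12] requires the following for every admissible $\delta$, every SDP solution and every $M$. If each ball of radius $\delta$ centered in $M$ contains fewer than $\delta^2n$ vertices of $M$, then at most $2\delta^2X$ edges of $H[M]$ have length at most $\delta/2$. Rescaling $\varphi$ by $(16\delta)^{-1/2}$ turns this into
$$b_\varphi(M)<\delta^2n\quad\Longrightarrow\quad\#\{\text{short edges of }H[M]\}\le2\delta^2X.\tag{6}$$

**Claim B.1.** *Every $(X,D)$-expanding set satisfies (6). Every set that satisfies (6) is $(80X,D)$-expanding.*

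*Proof.* The first statement is immediate from (1). For the second, write $b=b_\varphi(M)$.

If $b<n/4$, take the smallest admissible $\delta$ with $b<\delta^2n$. Then $\delta^2\le4(b/n+1/D)$, and (6) gives (1) with $8X$ in place of $X$.

If $b\ge n/4$, it suffices to show that $|H|\le20X$. Apply (6) with $\delta=1/2$ and a constant map. It shows that every set of $k=\lceil n/4\rceil-1\ge3$ vertices spans at most $X/2$ edges of $H$. A random such set contains a given edge with probability
$$\frac{k(k-1)}{n(n-1)}\ge\frac{k(k-1)}{(4k+4)(4k+3)}\ge\frac1{40}.$$
Thus $|H|\le20X$. □
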